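# A SHORT PROOF OF THE CAPELLI IDENTITIES FOR THE QUEER LIE SUPERALGEBRA

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Capelli's identity [1] expresses certain invariant differential operators on $\mathbb C^N\otimes\mathbb C^M$ through central elements of the enveloping algebra $\mathrm U(\mathfrak{gl}_N)$. Okounkov [2] and Nazarov [3] showed that there is one such identity for every partition. In [4] Nazarov found their counterparts for the queer Lie superalgebra $\mathfrak q_N$, where the symmetric group is replaced by the Sergeev algebra $H_n$ [5]. To a strict partition $\lambda$ of $n$ with $\ell_\lambda$ parts he attached the central element

$$C_\lambda=\operatorname{str}\ \Psi_\lambda\,(F_1-z_1)\cdots(F_n-z_n)\in \mathrm U(\mathfrak q_N).$$

Here $F$ is the matrix of generators of $\mathfrak q_N$, the numbers $z_k$ are determined by the contents of $\lambda$, and $\Psi_\lambda\in H_n$ is a limit produced by Cherednik's fusion procedure [6]. The main result of that paper [4, Theorem 4.7] says that $C_\lambda$ acts as an explicit differential operator $I_\lambda$, and that $I_\lambda\ne0$ when $\ell_\lambda\le M,N$. We give a short proof of this theorem, which is Theorem 4.3 below.

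Most of the work in [4] goes into three facts: the limit $\Psi_\lambda$ exists, it is an eigenvector of the Jucys–Murphy elements, and it lies in the block of $H_n$ labelled by $\lambda$. They are obtained by reordering a singular product, by proving divisibility properties along rows and columns, and by an analysis of the branching rule with five cases. The identity is then derived from a vanishing theorem and the decomposition of the space of invariant operators.

The closest later work is by Kashuba and Molev [7], who replaced this last step by a direct calculation. Their central elements are built from the idempotents of [8] rather than from $\Psi_\lambda$. The properties of those idempotents are deduced from the seminormal representations of $H_n$, which go back to [9]. So the three facts, or their analogues, remain the difficult part. We prove all three from the definitions. We use no seminormal form, branching rule, Schur $Q$-function or Harish-Chandra homomorphism. The only result quoted is Sergeev's duality, which supplies the labelling of the irreducible $H_n$-modules by partitions and is also used in [4] and [7].

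In Section 2 we treat the last spectral parameter as a free variable. One residue computation shows that poles survive only at the ends of the rows. Since $\lambda$ is strict, they miss the point where we evaluate, and the limit exists (Theorem 2.4). A telescoping product then gives the eigenvalues (Proposition 2.5). This second step adapts Molev's approach to the fusion procedure [10], which was carried over to $H_n$ in [8] with consecutive evaluations in place of the limit of [4]. For completeness we also verify the Yang–Baxter equation. That it follows from a three-term relation is known; see Matushko [11].

In Section 3 we identify the block by looking at one component of a singular vector (Lemma 3.1). A related computation on highest vectors was made by Sergeev [12].

In Section 4 we apply Wick's formula. The resulting Proposition 4.1 is not new: up to conventions it is the even universal identity of [7], and for $\mathfrak{gl}_N$ the method is due to Okounkov [13]; see also [14, 15]. The averaging argument that follows it is taken from [4]. We obtain $I_\lambda\neq0$ by evaluating its symbol at one point.

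## 2. Fusion procedure by residues

The algebra $H_n$ is generated by the symmetric group $S_n$ and by $a_1,\dots,a_n$, subject to

$$a_k^2=-1,\qquad a_ka_l=-a_la_k\quad(k\ne l),\qquad g\,a_k\,g^{-1}=a_{g(k)}\quad(g\in S_n).$$

Permutations are even and the $a_k$ are odd. The elements

$$h=g\,a_1^{l_1}\cdots a_n^{l_n},\qquad g\in S_n,\quad l_1,\dots,l_n\in\{0,1\},\tag{2.1}$$

form a basis. We call the coefficient of $1$ the *constant term*. Let $*$ be the antiautomorphism which inverts every element (2.1). For $k\ne l$ put

$$\tau_{kl}=(kl)(1+a_ka_l)=(kl)+a_k(kl)a_k^{-1}=(kl)-a_l(kl)a_l^{-1}.\tag{2.2}$$

This element commutes with $a_k$ and anticommutes with $a_l$. The *Jucys–Murphy elements* are $x_l=\tau_{1l}+\dots+\tau_{l-1,l}$, so that $x_1=0$. Further, put

$$\varphi_{kl}(u,v)=1-\frac{(kl)}{u-v}+\frac{(kl)\,a_ka_l}{u+v},\qquad \omega(u,v)=1-\frac1{(u-v)^2}-\frac1{(u+v)^2}.$$

Both $x_l$ and $\varphi_{kl}(u,v)$ are even and fixed by $*$. Even elements involving disjoint sets of indices commute. We write $\varphi_{kl}$ for $\varphi_{kl}(u_k,u_l)$, where $u_1,\dots,u_n$ are variables.

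**Lemma 2.1.** *For distinct $i,j,k$ we have $\varphi_{ij}\varphi_{ji}=\omega(u_i,u_j)$ and $\varphi_{ij}\varphi_{ik}\varphi_{jk}=\varphi_{jk}\varphi_{ik}\varphi_{ij}$.*

*Proof.* Write $\varphi_{ij}=1-r_{ij}$. Then $r_{ji}=-r_{ij}$ and $r_{ij}^2=(u_i-u_j)^{-2}+(u_i+u_j)^{-2}$, which gives the first relation.

Let $\sigma_i$ be conjugation by $a_i$ combined with $u_i\mapsto-u_i$. These are commuting involutions. For $\rho_{ij}=(ij)/(u_i-u_j)$ we have $\sigma_i\rho_{ij}=\sigma_j\rho_{ij}$, $\sigma_k\rho_{ij}=\rho_{ij}$ and $r_{ij}=(1+\sigma_i)\rho_{ij}$. Hence

$$2\,r_{ij}r_{jk}=(1+\sigma_i)(1+\sigma_j)(1+\sigma_k)(\rho_{ij}\rho_{jk}).$$

The sum of $\rho_{ij}\rho_{jk}$ over the cyclic permutations of $i,j,k$ is zero, because $(ij)(jk)=(jk)(ki)=(ki)(ij)$. So the same is true of $r_{ij}r_{jk}$. For $A=r_{ij}$, $B=r_{ik}$, $C=r_{jk}$ this relation, taken for $(i,j,k)$ and for $(k,j,i)$, reads

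$$AC=CB+BA,\qquad CA=AB+BC.$$

Thus $(1-A)(1-B)(1-C)$ and $(1-C)(1-B)(1-A)$ have the same quadratic part $AC+CA$. Their cubic parts agree too, since $C^2$ is a scalar and so $ABC=CAC-BC^2=CBA$. $\square$

Let $\Psi_n$ be the product of the $\varphi_{ij}$ over $1\le i<j\le n$ in lexicographical order.

**Lemma 2.2.** *The product $\Psi_n$ is fixed by $*$, has constant term $1$, and satisfies*

$$\Psi_n=\Psi_{n-1}\,\varphi_{1n}\cdots\varphi_{n-1,n}=\varphi_{n-1,n}\cdots\varphi_{1n}\,\Psi_{n-1}.\tag{2.3}$$

*For any $k<n$ its factors can be rearranged so that it ends with $\varphi_{kn}\cdots\varphi_{k,k+1}$.*

*Proof.* Let $\Psi^{(k)}$ be the final segment of $\Psi_n$ formed by the factors with $i\ge k$. Then

$$\Psi^{(k)}=\varphi_{k,k+1}\cdots\varphi_{kn}\,\Psi^{(k+1)}=\Psi^{(k+1)}\,\varphi_{kn}\cdots\varphi_{k,k+1}.$$

Indeed, move the factors $\varphi_{ij}$ of $\Psi^{(k+1)}$ to the left one at a time. Each of them meets the adjacent pair $\varphi_{ki}\varphi_{kj}$ and interchanges it by Lemma 2.1. This proves the last claim. Iterating, we see that $\Psi_n$ equals the product in the reverse order, that is $\Psi_n^*=\Psi_n$.

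The first equality in (2.3) only involves moving commuting factors, and the second follows by applying $*$. Finally, a non-empty product of distinct transpositions $(kn)$ moves $n$. So $\Psi_n$ and $\Psi_{n-1}$ have the same constant term. $\square$

The next lemma is a version of [4, Proposition 3.1] for an arbitrary eigenvector; cf. [10].

**Lemma 2.3.** *Let $\xi\in H_n$ satisfy $x_k\xi=z_k\xi$ for all $k<n$, where $z_k\in\mathbb C$. Then*

$$v\,\varphi_{n1}(v,z_1)\cdots\varphi_{n,n-1}(v,z_{n-1})\,\xi=(v-x_n)\,\xi.$$

*Proof.* Put $y_k=\tau_{1n}+\dots+\tau_{k-1,n}$. Then $y_1=0$, $y_n=x_n$, and $y_k(kn)=(kn)x_k$ for $k<n$. The vector $\eta=\varphi_{n,k+1}(v,z_{k+1})\cdots\varphi_{n,n-1}(v,z_{n-1})\,\xi$ still satisfies $x_k\eta=z_k\eta$. Since $x_k$ anticommutes with $a_ka_n$, the element $y_k$ multiplies $(kn)\eta$ by $z_k$ and $(kn)a_ka_n\eta$ by $-z_k$. Therefore

$$(v-y_k)\,\varphi_{nk}(v,z_k)\,\eta=(v-y_k)\,\eta-(kn)\,\eta-(kn)a_ka_n\,\eta=(v-y_{k+1})\,\eta.$$

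Apply this for $k=1,\dots,n-1$ in turn. $\square$

Put $f(s)=s(s+1)$. Clearing denominators, one finds that

$$\omega(u,v)=\frac{\bigl(v^2-f(s-1)\bigr)\bigl(v^2-f(s+1)\bigr)}{\bigl(v^2-f(s)\bigr)^2}\qquad\text{when } u^2=f(s).\tag{2.4}$$

Let $\lambda$ be a strict partition of $n$. Row $p$ of its shifted diagram consists of boxes with the contents $0,1,\dots,\lambda_p-1$. Fix any standard shifted tableau $\Lambda$ of shape $\lambda$; in [4] it is the tableau filled by columns. Let $p(k)$ and $c_k$ be the row and the content of the entry $k$. Let $\mathcal T$ be the set of all $t=(t_1,\dots,t_{\ell_\lambda})$ with $t_p\ge0$ and $|t_p-t_r|<1$ for all $p,r$. We substitute

$$u_k=\sqrt{f(c_k+t_{p(k)})},\qquad\text{and put}\qquad z_k=\sqrt{f(c_k)}.$$

Call $t\in\mathcal T$ *generic* if its coordinates are positive and distinct. Then $u_1,\dots,u_n$ are positive and distinct, so that $\Psi_n$ is defined.

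Removing $n$ from $\Lambda$ leaves a tableau $\Lambda'$ of some shape $\mu$. Let $K$ be the set of the last entries of its rows. Then

$$c_k\ne c_n\quad\text{for all } k\in K.\tag{2.5}$$

This is clear if $k$ and $n$ are in one row. Otherwise they end two different rows of $\Lambda$, and these rows have different lengths.

**Theorem 2.4.** *The function $\Psi_n$ of generic $t$ extends continuously to $\mathcal T$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Thus $\Psi_{n-1}$ is continuous on $\mathcal T$, and for every $t\in\mathcal T$ we have a rational function of $v$,

$$Y(v)=\Psi_{n-1}\,\varphi_{1n}(u_1,v)\cdots\varphi_{n-1,n}(u_{n-1},v).$$

For generic $t$ its poles are simple and lie among the points $\pm u_k$, and $\Psi_n=Y(u_n)$. The residue of $\varphi_{kn}(u_k,v)$ at $v=u_k$ is $(kn)$. Moving this transposition to the right, we get

$$\operatorname*{Res}_{v=u_k}Y(v)=\Psi_{n-1}\,\varphi_{k+1,k}\cdots\varphi_{n-1,k}\cdot\varphi_{1n}(u_1,u_k)\cdots\varphi_{k-1,n}(u_{k-1},u_k)\,(kn).$$

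By Lemma 2.2 we may assume that $\Psi_{n-1}$ ends with $\varphi_{k,n-1}\cdots\varphi_{k,k+1}$. By Lemma 2.1 the residue then contains the scalar factor $\prod_{k<j<n}\omega(u_k,u_j)$. If $k\notin K$, the right neighbour $j$ of $k$ in $\Lambda'$ occurs in this product, and $\omega(u_k,u_j)=0$ by (2.4). So $Y(v)$ is regular at $u_k$. It is regular at $-u_k$ as well, since $Y(-v)=a_nY(v)a_n^{-1}$.

Now $Y(v)\prod_{k<n}(v^2-u_k^2)$ is a polynomial in $v$ whose coefficients are continuous on $\mathcal T$. Divide it by the monic polynomial $\prod_{k<n,\,k\notin K}(v^2-u_k^2)$. The quotient $Q(v)$ and the remainder again have continuous coefficients. The remainder vanishes for generic $t$, hence for all $t$. Thus

$$Y(v)=Q(v)\Big/\prod_{k\in K}(v^2-u_k^2).$$

By (2.5) the denominator does not vanish at $v=u_n$ for any $t\in\mathcal T$. So $Y(u_n)$ is the required extension. $\square$

The value of this extension at $t=0$ is denoted by $\Psi_\lambda$. It is even, and by Lemma 2.2 it is fixed by $*$ and has constant term $1$. We write $\Psi_\mu$ for the element obtained in the same way from $\Lambda'$.

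**Proposition 2.5.** *We have $x_k\Psi_\lambda=\Psi_\lambda x_k=z_k\Psi_\lambda$ for $k=1,\dots,n$.*

*Proof.* Using $*$, it is enough to consider $x_k\Psi_\lambda$. We again use induction on $n$, starting from $x_1=z_1=0$. Take $Y(v)$ at $t=0$. It is regular at $z_n$ and $Y(z_n)=\Psi_\lambda$. By (2.3) and continuity,

$$Y(v)=\Psi_\mu\,\varphi_{1n}(z_1,v)\cdots\varphi_{n-1,n}(z_{n-1},v)=\varphi_{n-1,n}(z_{n-1},v)\cdots\varphi_{1n}(z_1,v)\,\Psi_\mu.$$

The first expression gives $x_kY(v)=z_kY(v)$ for $k<n$. So Lemma 2.3 applies to $\xi=Y(v)$. With the second expression and Lemma 2.1 it yields

$$(v-x_n)\,Y(v)=v\prod_{k<n}\omega(z_k,v)\cdot\Psi_\mu=v\prod_{p:\ \mu_p>0}\frac{v^2-f(\mu_p)}{v^2-f(\mu_p-1)}\cdot\Psi_\mu.$$

Here the product of the factors (2.4) telescopes along each row, and we used $f(-1)=f(0)$. At $v=z_n$ no denominator vanishes, by (2.5). If $n$ begins a row then $z_n=0$, and otherwise $z_n^2=f(\mu_{p(n)})$. In both cases the right hand side vanishes at $v=z_n$. $\square$

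## 3. Jucys–Murphy elements and singular vectors

From now on $i,j$ run through $\pm1,\dots,\pm N$, and $\bar\imath$ is $0$ or $1$ according as $i$ is positive or negative. The space $V=\mathbb C^{N|N}$ has the basis $e_i$ of parity $\bar\imath$, and $E_{ij}$ are the matrix units. The Lie superalgebra $\mathfrak q_N$ is spanned by the $F_{ij}=E_{ij}+E_{-i,-j}$. Tensor products obey the sign rule, and $(X)_k$ or $X_k$ denotes $X$ acting in the $k$-th factor. Put

$$J=\sum_j(-1)^{\bar\jmath}E_{j,-j},\qquad P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\otimes E_{ji}.$$

The algebra $H_n$ acts on $V^{\otimes n}$ by $a_k\mapsto J_k$ and $(kl)\mapsto P_{kl}$, and this action supercommutes with that of $\mathfrak q_N$. We denote elements of $H_n$ and their images by the same letters. From (2.2) and $JE_{ij}J^{-1}=(-1)^{\bar\imath+\bar\jmath}E_{-i,-j}$ we get

$$\tau_{kl}=\sum_{i,j}(-1)^{\bar\jmath}\,(E_{ij})_l\,(F_{ji})_k.\tag{3.1}$$

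A vector $w$ is *singular of weight* $\nu=(\nu_1,\dots,\nu_N)$ if $F_{ij}w=0$ for $|i|<|j|$ and $F_{pp}w=\nu_pw$ for $p=1,\dots,N$. We use the following result of Sergeev [5]; see also [16, Chapter 3].

**Sergeev duality.** *The algebra $H_n$ is a direct sum of simple $\mathbb Z_2$-graded algebras $H_n\varepsilon_\lambda$, where the central idempotents $\varepsilon_\lambda$ are indexed by the strict partitions $\lambda$ of $n$. The space $\varepsilon_\lambda V^{\otimes n}$ is non-zero if and only if $\ell_\lambda\le N$. It is then a direct sum of copies, up to parity, of the irreducible $\mathfrak q_N$-module $V_\lambda$ with highest weight $\lambda$.*

Let $U_\lambda$ be the irreducible graded $H_n\varepsilon_\lambda$-module. Let $\chi_\lambda(h)$ be the trace of $h$ in $U_\lambda$, divided by $\dim U_\lambda$. Put

$$\mathrm X_\lambda=\sum_h\chi_\lambda(h)\,h^{-1},$$

where $h$ runs through (2.1). The constant term is the normalized trace of the regular representation. So the coefficient of $h^{-1}$ in $\varepsilon_\lambda$ is proportional to the trace of $h$ in $H_n\varepsilon_\lambda$. Hence $\mathrm X_\lambda$ is the multiple of $\varepsilon_\lambda$ with constant term $1$.

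**Lemma 3.1.** *Let $w\in V^{\otimes n}$ be a non-zero singular vector of weight $\nu$, and let $x_kw=\zeta_kw$ for $k=1,\dots,n$. Then, up to order, $\zeta_1^2,\dots,\zeta_n^2$ are the numbers $f(c)$ with $0\le c<\nu_p$ and $p=1,\dots,N$.*

*Proof.* We use induction on $n$, starting from $n=0$. Write $w=\sum_jw_j\otimes e_j$. Let $\pi_p=(F_{pp})_n$ be the projector onto the terms with $j=\pm p$, and let $r$ be the largest index with $\pi_rw\neq0$. Let $F'_{ij}$ denote the action of $F_{ij}$ on the first $n-1$ factors.

For $|i|<|j|$ we have $\pi_r(F_{ij})_nw=0$ by the choice of $r$, and hence $F'_{ij}\pi_rw=0$. So $w_r$ and $w_{-r}$ are singular, of the weight obtained from $\nu$ by lowering $\nu_r$ by $1$. They satisfy the same equations as $w$ for $x_1,\dots,x_{n-1}$, and one of them is non-zero. It remains to show that $\zeta_n^2=f(\nu_r-1)$.

By (3.1),

$$\pi_rx_n\pi_p=\sum_{i=\pm r}\ \sum_{j=\pm p}(-1)^{\bar\jmath}\,(E_{ij})_n\,F'_{ji}.$$

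This operator kills $w$ if $p>r$, since then $\pi_pw=0$. It also kills $w$ if $p<r$. Indeed, then $F'_{ji}w=-(F_{ji})_nw$ and $E_{ij}F_{ji}=E_{ii}$, so the terms with $j=p$ and $j=-p$ cancel. Therefore $\pi_rw$ is an eigenvector, with the eigenvalue $\zeta_n$, of

$$\pi_rx_n\pi_r=(E_{rr}-E_{-r,-r})_n\,F'_{rr}+(E_{-r,r}-E_{r,-r})_n\,F'_{r,-r}.$$

The two summands anticommute. Since $(F'_{r,-r})^2=F'_{rr}$, their squares are $\pi_r(F'_{rr})^2$ and $\pi_rF'_{rr}$. As $F'_{rr}$ multiplies $\pi_rw$ by $\nu_r-1$, we get $\zeta_n^2=f(\nu_r-1)$. $\square$

**Corollary 3.2.** *We have $\sum_hh\,\Psi_\lambda\,h^{-1}=2^n\,n!\ \mathrm X_\lambda$.*

*Proof.* Suppose that $\Psi_\lambda\varepsilon_\nu\ne0$, and take $N=n$. The singular vectors of weight $\nu$ in $\varepsilon_\nu V^{\otimes n}$ form a non-zero graded module over $H_n\varepsilon_\nu$. This algebra is simple, so the module is faithful and contains a non-zero vector of the form $w=\Psi_\lambda w'$. By Proposition 2.5 and Lemma 3.1, the diagrams of $\lambda$ and $\nu$ have the same number of boxes of each content. Hence $\nu=\lambda$.

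Thus $\Psi_\lambda\in H_n\varepsilon_\lambda$. The elements $\pm h$ form a group, so the sum in question is an even central element of the simple algebra $H_n\varepsilon_\lambda$. It is therefore a multiple of $\varepsilon_\lambda$. Its constant term is $2^n\,n!$. $\square$

## 4. Proof of the Capelli identity

Let $\mathcal P$ be the free supercommutative algebra on the generators $x_{ib}$ of parity $\bar\imath$, where $b=1,\dots,M$. Let $\partial_{ib}$ be the corresponding left derivations. Denote by $\mathcal{PD}$ the algebra of operators on $\mathcal P$ generated by all $x_{ib}$ and $\partial_{ib}$. As in [4], for $b>0$ set $x_{i,-b}=\sqrt{-1}\,x_{-i,b}$ and $\partial_{i,-b}=-\sqrt{-1}\,\partial_{-i,b}$. Then $x_{ib}$ and $\partial_{ib}$ have parity $\bar\imath+\bar b$ for all $b=\pm1,\dots,\pm M$. The standard action of $\mathfrak{gl}_{N|N}$ on $\mathcal P$ restricts to a homomorphism $\gamma:\mathrm U(\mathfrak q_N)\to\mathcal{PD}$,

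$$\gamma(F_{ij})=\sum_{b>0}\,(x_{ib}\partial_{jb}+x_{-i,b}\partial_{-j,b})=\sum_bx_{ib}\partial_{jb}.$$

Let $\operatorname{str}$ be the supertrace on $\operatorname{End}(V)^{\otimes n}=\operatorname{End}(V^{\otimes n})$. For any algebra $\mathcal A$ we extend it to a map $\operatorname{End}(V)^{\otimes n}\otimes\mathcal A\to\mathcal A$. Put

$$F_s=\sum_{i,j}(-1)^{\bar\jmath}\,(E_{ij})_s\otimes F_{ji}\ \in\operatorname{End}(V)^{\otimes n}\otimes\mathrm U(\mathfrak q_N),\qquad C_\lambda=\operatorname{str}\ \Psi_\lambda\,(F_1-z_1)\cdots(F_n-z_n).$$

The operator of [4, (4.7)] is

$$I_\lambda=\sum_h\ \sum_{i_1,\dots,i_n}\ \sum_{b_1,\dots,b_n}(-1)^e\,\chi_\lambda(h)\ x_{j_nb_n}\cdots x_{j_1b_1}\,\partial_{i_1b_1}\cdots\partial_{i_nb_n}.$$

Here $h$ runs through (2.1), the indices $b_s$ take both signs, $j_s=(-1)^{l_s}\,i_{g(s)}$, and

$$e=\sum_{r<s}(\bar\imath_r\bar b_s+\bar\jmath_r\bar b_s+\bar\jmath_r\bar\jmath_s+\bar\jmath_rl_s)+\sum_{\substack{r<s\\ g^{-1}(r)<g^{-1}(s)}}\bar\imath_r\bar\imath_s+\sum_s(\bar\jmath_s+1)\,l_s.$$

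Colons will denote the normal product: we multiply as if all $x_{ib}$ and $\partial_{ib}$ supercommuted, and write the derivations on the right. Put $\hat F_s=(\mathrm{id}\otimes\gamma)(F_s)$ and $D_s={:}\hat F_1\cdots\hat F_s{:}$, with $D_0=1$. The $\hat F_s$ are even, and they commute with each other between the colons.

**Proposition 4.1** (cf. [7, 13]). *We have $D_s=D_{s-1}\hat F_s-x_sD_{s-1}$.*

*Proof.* Let $\kappa_s$ be conjugation by $J_s$. Then

$$\hat F_s=(1-\kappa_s)\,G_s,\qquad G_s=\sum_{i,j}\sum_{b>0}(-1)^{\bar\jmath}\,(E_{ij})_s\otimes x_{jb}\partial_{ib}.$$

For $r\ne s$ the commutation relations in $\mathcal{PD}$ give

$$G_rG_s-{:}G_rG_s{:}=\sum_{i,j,k}\sum_{b>0}(-1)^{(\bar\imath+\bar\jmath)(\bar\imath+\bar k+1)}\,(E_{ij})_r(E_{ki})_s\otimes x_{jb}\partial_{kb}=P_{rs}G_r.$$

Apply $(1-\kappa_r)(1-\kappa_s)$ to this equality. We have $\kappa_sG_r=G_r$ and $\kappa_rG_s=G_s$. By (2.2) we also have $(1-\kappa_s)P_{rs}=\tau_{rs}$ and $\kappa_r\tau_{rs}=\tau_{rs}$. Hence

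$$\hat F_r\hat F_s-{:}\hat F_r\hat F_s{:}=\tau_{rs}\hat F_r.\tag{4.1}$$

To order $D_{s-1}\hat F_s$ normally, we move the variable in $\hat F_s$ past $s-1$ derivations. By the Leibniz rule the result is $D_s$ plus $s-1$ terms, the $r$-th of which comes from the derivation in $\hat F_r$. To compute this term, place $\hat F_r$ last in $D_{s-1}$. By (4.1) the effect is to replace $\hat F_r$ by $\tau_{rs}\hat F_r$. Since $\tau_{rs}$ commutes with the other factors of $D_{s-1}$, the term equals $\tau_{rs}D_{s-1}$. Now sum over $r<s$. $\square$

The next lemma only translates the formula for $I_\lambda$ into matrix form.

**Lemma 4.2.** *We have $I_\lambda=\operatorname{str}\mathrm X_\lambda D_n$.*

*Proof.* Write $e_{\mathbf i}=e_{i_1}\otimes\dots\otimes e_{i_n}$ and $p_s=\bar\imath_s+\bar\jmath_s$. Then

$$D_n=\sum_{\mathbf i,\mathbf j,\mathbf b}(-1)^{\bar\jmath_1+\dots+\bar\jmath_n}\,E_{i_1j_1}\otimes\dots\otimes E_{i_nj_n}\otimes{:}x_{j_nb_n}\partial_{i_nb_n}\cdots x_{j_1b_1}\partial_{i_1b_1}{:}\,.$$

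Moving the derivations to the right, in the order $\partial_{i_1b_1}\cdots\partial_{i_nb_n}$, gives a sign with the exponent $\sum_{r<s}p_r(\bar\imath_s+\bar b_s)$. The product of matrix units takes $e_{\mathbf j}$ to $e_{\mathbf i}$ with the sign exponent $\sum_{r<s}\bar\jmath_rp_s$. So for an operator $A$ with $Ae_{\mathbf i}=\sum_{\mathbf j}A_{\mathbf j\mathbf i}\,e_{\mathbf j}$ we get

$$\operatorname{str}AD_n=\sum_{\mathbf i,\mathbf j,\mathbf b}(-1)^d\,A_{\mathbf j\mathbf i}\ x_{j_nb_n}\cdots x_{j_1b_1}\,\partial_{i_1b_1}\cdots\partial_{i_nb_n},\qquad d=\sum_{r<s}(\bar\imath_r\bar\imath_s+\bar\jmath_r\bar\jmath_s+p_r\bar b_s).$$

Take $A=h^{-1}$. The permutation $g^{-1}$ sends $e_{\mathbf i}$ to $e_{i_{g(1)}}\otimes\dots\otimes e_{i_{g(n)}}$ with the sign exponent $\sum\bar\imath_r\bar\imath_s$, summed over $r<s$ with $g^{-1}(r)>g^{-1}(s)$. For $j_s=(-1)^{l_s}i_{g(s)}$, the element $a_1^{l_1}\cdots a_n^{l_n}$ sends $e_{\mathbf j}$ to the same tensor with the sign exponent $\sum_{r<s}\bar\jmath_rl_s+\sum_s(\bar\jmath_s+1)l_s$. Adding these two exponents to $d$ gives $e$ modulo $2$. $\square$

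**Theorem 4.3.** *For every strict partition $\lambda$ and all $M,N\ge1$, the element $C_\lambda$ is central in $\mathrm U(\mathfrak q_N)$ and $\gamma(C_\lambda)=I_\lambda$. If $\ell_\lambda\le M,N$ then $I_\lambda\ne0$.*

*Proof.* By Propositions 2.5 and 4.1 we have $\Psi_\lambda D_s=\Psi_\lambda D_{s-1}(\hat F_s-z_s)$ for each $s$. Therefore

$$\gamma(C_\lambda)=\operatorname{str}\Psi_\lambda D_n.$$

Conjugation by a permutation preserves both $D_n$ and the supertrace. Conjugation by $a_s$ changes the sign of $D_n$, and it also changes the sign of the supertrace of any even element. So $\operatorname{str}\,h\Psi_\lambda h^{-1}D_n$ is the same for all $h$ in (2.1). Averaging over $h$ and using Corollary 3.2 and Lemma 4.2, we get

$$\gamma(C_\lambda)=\operatorname{str}\mathrm X_\lambda D_n=I_\lambda.$$

Let $L=\min(M,N)$. Regard the normally ordered operator $I_\lambda$ as a polynomial in supercommuting variables $x_{ib},\partial_{ib}$ with $b>0$. Set $x_{bb}=\partial_{bb}=1$ for $b=1,\dots,L$, and set all other variables to zero. Then $\hat F_s$ becomes $\sum_{b=1}^L(E_{bb}-E_{-b,-b})_s$. So $I_\lambda$ becomes the ordinary trace of $\mathrm X_\lambda$ on $(\mathbb C^{L|L})^{\otimes n}$. This is a non-zero multiple of $\dim\varepsilon_\lambda(\mathbb C^{L|L})^{\otimes n}$, which is positive when $\ell_\lambda\le L$.

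Finally, let $Z\in\mathfrak q_N$. The element $F_s$ lies in $\operatorname{End}(V)^{\otimes n}\otimes\mathfrak q_N$. By (3.1) the inclusion $\mathfrak q_N\subset\operatorname{End}(V)$ turns it into $\tau_{n+1,s}\in H_{n+1}$. Hence $F_s$ commutes with $(Z_1+\dots+Z_n)\otimes1+1\otimes Z$, and so does $\Psi_\lambda$. The supertrace vanishes on supercommutators with $Z_1+\dots+Z_n$. Thus $[Z,C_\lambda]=0$. $\square$

In [4] the operator $I_\lambda$ is singled out among the invariant operators by a vanishing property, which is used there to prove the identity. Here that property is a consequence of the identity.

**Corollary 4.4.** *Let $\mu\ne\lambda$ be a strict partition of $m\le n$ with $\ell_\mu\le N$. Then $C_\lambda$ annihilates $V_\mu$.*

*Proof.* Take $M=n$ and identify $V^{\otimes m}$ with the span of the monomials $x_{i_11}\cdots x_{i_mm}$ in $\mathcal P$. If $m<n$, then $I_\lambda$ kills this span, since each of its terms contains $n$ derivations.

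If $m=n$, then ${:}G_1\cdots G_n{:}$ acts on $V^{\otimes n}\otimes V^{\otimes n}$ as the sum over $g\in S_n$ of the permutations $(1,n+g(1))\cdots(n,n+g(n))$. Each of them intertwines $1\otimes\mathrm X_\lambda$ with $\mathrm X_\lambda\otimes1$, and both of these elements commute with every $J_s$. Hence $(\mathrm X_\lambda\otimes1)D_n=D_n(1\otimes\mathrm X_\lambda)$ on this space. So $\gamma(C_\lambda)=\operatorname{str}\mathrm X_\lambda D_n$ kills $\varepsilon_\mu V^{\otimes n}$. $\square$

## References

[1] A. Capelli, *Sur les opérations dans la théorie des formes algébriques*, Math. Ann. **37** (1890), 1–37.

[2] A. Okounkov, *Quantum immanants and higher Capelli identities*, Transformation Groups **1** (1996), 99–126.

[3] M. Nazarov, *Yangians and Capelli identities*, in "Kirillov's Seminar on Representation Theory", Amer. Math. Soc. Transl. **181** (1998), 139–163.

[4] M. Nazarov, *Capelli identities for Lie superalgebras*, Ann. Sci. École Norm. Sup. **30** (1997), 847–872; q-alg/9610032.

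[5] A. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras $GL(n,m)$ and $Q(n)$*, Math. USSR Sbornik **51** (1985), 419–427.

[6] I. Cherednik, *On special bases of irreducible finite-dimensional representations of the degenerate affine Hecke algebra*, Funct. Anal. Appl. **20** (1986), 87–89.

[7] I. Kashuba and A. Molev, *Universal Capelli identities and quantum immanants for the queer Lie superalgebra*, arXiv:2512.21631.

[8] I. Kashuba, A. Molev and V. Serganova, *On the Jucys–Murphy method and fusion procedure for the Sergeev superalgebra*, arXiv:2502.18096.

[9] M. Nazarov, *Young's symmetrizers for projective representations of the symmetric group*, Adv. Math. **127** (1997), 190–257.

[10] A. Molev, *On the fusion procedure for the symmetric group*, Rep. Math. Phys. **61** (2008), 181–188; math/0612207.

[11] M. Matushko, *A solution of the associative Yang–Baxter equation related to the queer Lie superalgebra*, arXiv:2412.19214.

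[12] A. Sergeev, *The Howe duality and the projective representations of symmetric groups*, Represent. Theory **3** (1999), 416–434; math/9810148.

[13] A. Okounkov, *Young basis, Wick formula, and higher Capelli identities*, Int. Math. Res. Notices (1996), 817–839; q-alg/9602027.

[14] A. Molev, *A remark on the higher Capelli identities*, q-alg/9603007.

[15] M. Zaitsev, *Universal matrix Capelli identity*, arXiv:2411.13178.

[16] S.-J. Cheng and W. Wang, *Dualities and representations of Lie superalgebras*, Graduate Studies in Math. **144**, Amer. Math. Soc., Providence, 2012.
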